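# Completeness of the twisted soliton hierarchies and the generalized sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a product hypothesis on two commuting involutions, Terng constructed twisted soliton hierarchies, which supply higher symmetries of the generalized sine-Gordon equation (GSGE). We remove this hypothesis and prove the converse: in rank at least two, the hierarchy and an explicit finite-dimensional algebra give *all* generalized symmetries, of every order. We also classify the conserved 1-forms of the GSGE and solve its Cauchy problem globally for arbitrary smooth data.

## 1. Introduction

The GSGE is the Gauss–Codazzi equation for $n$-manifolds of curvature $-1$ in $\mathbb R^{2n-1}$. Its unknowns are $A\in O(n)$ and a matrix $F$ with zero diagonal. With $\eta=\operatorname{diag}(dx_1,\dots,dx_n)$ and $w=\eta F-F^t\eta$, it reads
$$A^{-1}dA=\eta F^t-F\eta,\qquad dw+w\wedge w=-\eta A^te_{11}\wedge A\eta .$$

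**Previous results.** Terng [T] considers commuting involutions $\sigma_1,\sigma_2$ whose fixed groups satisfy
$$K_1\cap K_2=S_1\times S_2,\qquad K_1=S_1\times K_1',\qquad K_2=K_2'\times S_2. \tag{P}$$
She proves that they define a splitting of a loop algebra. A $\sigma_2$-stable maximal abelian subspace then gives commuting flows $J_{i,j}$, with $1\le i\le n$ and $j$ odd. She identifies the GSGE as the first-order system of one such hierarchy.

Ma and Wu [MW] computed flows and developed inverse scattering for a family containing the GSGE, extending [ABT]. These works solve Cauchy problems for decaying data. Wu [W] constructed a hierarchy without a splitting for $U(3)/(U(1)\times U(2))$. Brander and Dorfmeister [BD, B] proved factorizations up to a constant gauge group, which are global in compact cases. Terng and Wang [TW] constructed conservation laws for the untwisted systems.

These results construct symmetries and conservation laws, but do not show that the lists are complete. The classifications I know concern point symmetries of the intrinsic GSGE [TeW] and the scalar case $n=2$ [ZS].

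**New results.** Theorems 1–4 below treat general twisted systems, and Theorem 2 is the main one. For the GSGE they give the following.

**Corollary.** *Let $n\ge3$.*

1. *The generalized symmetries of the GSGE, of any order and with arbitrary smooth dependence on $x$ and the jet variables, form the Lie algebra*
$$\mathfrak{so}(n-1)\ \oplus\bigoplus_{1\le i\le n,\ j>0\text{ odd}}\mathbb R\,J_{i,j}.$$
*The first summand rotates the normal frame.*
2. *Locally, the conserved 1-forms modulo trivial ones have a basis consisting of the $n$ standard infinite series and exactly one further form, which depends explicitly on $x$.*
3. *Prescribe any $A(0)$ and any smooth $F$ on a line $\mathbb R(c_1,\dots,c_n)$ with distinct $c_i^2$. There is a unique smooth solution on all of $\mathbb R^n$ with these data.*

Thus no other Lax pair or splitting can produce a further local flow of the GSGE. The solutions in part 3 need not define immersions everywhere, since the entries $a_{1i}$ may vanish.

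**Sources of the method.** Realizing a jet space as a homogeneous space of a loop group is due to Feigin and Frenkel [FF]; see also [BF]. It uses the formal diagonalization of Drinfeld and Sokolov [DS]. The fields $V_v$ below are analogues of the symmetries of Orlov and Schulman [OS]. Section 7 adapts the flux argument for three-wave interactions [R]. The main new step is to prove that an arbitrary symmetry induces a derivation of the loop algebra.

## 2. Setting and statements

### Algebraic data

Let $U$ be a real Lie group whose Lie algebra $\mathfrak u$ has simple complexification, and let $B$ be the Killing form. We treat both families in [T].

- **$U/K$ case.** $K$ is the fixed group of an involution $\sigma_1$, with eigenspace decomposition $\mathfrak u=\mathfrak k\oplus\mathfrak p$ and $\mathfrak p\neq0$. Put $\mathbb F=\mathbb R((\lambda^{-2}))$.
- **$U$ case.** Put $K=U$, $\mathfrak k=\mathfrak p=\mathfrak u$ and $\mathbb F=\mathbb R((\lambda^{-1}))$.

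Let $\mathcal L$ be the Lie algebra of formal series $\sum_{j\le j_0}X_j\lambda^j$ with even coefficients in $\mathfrak k$ and odd coefficients in $\mathfrak p$. Subscripts such as $\mathcal L_{\le m}$ restrict the powers of $\lambda$. Continuity refers to this filtration.

Let $\sigma$ be **any** involution of $\mathfrak u$ preserving $\mathfrak k$ and $\mathfrak p$, with eigenspaces $\mathfrak u^\pm,\mathfrak k^\pm,\mathfrak p^\pm$. Put
$$\mathcal W^\sigma=\{X\in\mathcal L: X_{-j}=\sigma X_j\text{ for all }j\}.$$

To include Terng's normalization, choose a decomposition into ideals $\mathfrak u^+=\mathfrak w\oplus\mathfrak s$ with $\mathfrak p^+\subset\mathfrak w$ and $\mathfrak s\subset\mathfrak k$. Let $H\subset K$ be a closed subgroup with Lie algebra $\mathfrak h=\mathfrak w\cap\mathfrak k$ that commutes with $\sigma$, preserves $\mathfrak w$, and fixes $\mathfrak s$ pointwise.

*The choice $\mathfrak s=0$, with $H$ the centralizer of $\sigma$, is always available.* Under (P), Terng's choice is $\mathfrak w=\operatorname{Lie}K_2'$, $\mathfrak s=\operatorname{Lie}S_2$ and $H=S_1$.

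Set $\mathcal W=\{X\in\mathcal W^\sigma:X(1)\in\mathfrak w\}$. The definitions give
$$\mathcal W^\sigma=\mathcal W\oplus\mathfrak s,\qquad \mathcal L=\mathcal W+\mathcal L_{\le0},\qquad \mathcal W\cap\mathcal L_{\le0}=\mathfrak h, \tag{1}$$
$$Y\lambda^j+\sigma(Y)\lambda^{-j}\in\mathcal W\qquad(Y\in\mathfrak p,\ j\text{ odd}). \tag{2}$$

Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace, and assume its elements are semisimple. We do not assume $\sigma\mathfrak a=\mathfrak a$. Let $\mathfrak m$ and $\mathfrak z$ be its centralizers in $\mathfrak k$ and $\mathcal L$. Put $\mathfrak q=[\mathfrak a,\mathfrak k]$ and $\mathcal L^\perp=[\lambda\mathfrak a,\mathcal L]$, so that $\mathcal L=\mathfrak z\oplus\mathcal L^\perp$. The positive part of the center of $\mathfrak z$ is
$$\mathfrak c_+=\bigoplus_{j>0\text{ odd}}\mathfrak a\lambda^j\ \oplus\bigoplus_{j>0\text{ even}}\operatorname{center}(\mathfrak m)\lambda^j .$$

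### The twisted system

Let $\mathcal S=H\backslash K$. For $p=Hg$, put $s=\operatorname{Ad}(g)^{-1}\sigma\operatorname{Ad}(g)$, and write $p\cdot k$ for the infinitesimal right action of $k\in\mathfrak k$. The *twisted system* for $(p,\xi):\mathfrak a\to\mathcal S\times\mathfrak q$ is
$$\begin{gathered}\partial_ap=p\cdot[a,\xi],\\ [b,\partial_a\xi]-[a,\partial_b\xi]+[[a,\xi],[b,\xi]]+[a,sb]-[b,sa]=0\end{gathered} \tag{S}$$
for all $a,b\in\mathfrak a$. Its Lax connection is $\theta_a=\lambda a+[a,\xi]+\lambda^{-1}sa$. This is Terng's connection after gauging by $g$; compare [T, Proposition 4.1].

Fix a regular $a_0\in\mathfrak a$ and write $'=\partial_{a_0}$. Fix a convex open set $O\subset\mathfrak a$ and a connected open set $\Omega$ in the space of the first finitely many variables $p,\xi,\xi',\dots$. All classifications take place over $O\times\Omega$, with the remaining variables unrestricted.

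A *local function* is a smooth function of $x\in O$ and finitely many of $p,\xi,\xi',\dots$. By Theorem 1, the total derivatives $D_a$ act on these functions and commute. Each component of a vector field is required to depend on finitely many variables.

A *local symmetry* is a vector field $Z$ in these variables with $Zx=0$ and $[D_a,Z]=0$ for all $a$. This is the usual evolutionary form of a generalized symmetry, modulo trivial symmetries [O, Chapter 5].

A 1-form $\psi:a\mapsto\psi_a$ is *closed*, or conserved, if $D_a\psi_b=D_b\psi_a$. We write $(dy)_a=D_ay$.

### The dressing space

Let $N=\exp\mathcal L_{<0}$ be the group of formal exponentials, and put
$$\mathcal X=H\backslash(K\ltimes N)=\mathcal S\times N .$$
Write its points as $Hq$, with $q=gM$ and $M\in N$. Solving degree by degree, we have uniquely
$$M=e^\mu e^\zeta,\qquad \mu=\sum_{k\ge1}\mu_k\lambda^{-k}\in\mathcal L^\perp,\qquad \zeta=\sum_{k\ge1}\zeta_k\lambda^{-k}\in\mathfrak z .$$
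Let $\mathcal R_m$ be the ring of smooth functions of $x,p$ and $\mu_k,\zeta_k$ for $k\le m$, and let $\mathcal R=\bigcup\mathcal R_m$.

By (1), the map $\dot q\mapsto\dot qq^{-1}$ identifies $T_{Hq}\mathcal X$ with $\mathcal L_{\le0}/\mathfrak h=\mathcal L/\mathcal W$. Define vector fields
$$R_X(Hq)=\operatorname{Ad}(q)X\bmod\mathcal W\quad(X\in\mathcal L),\qquad L_k(Hq)=k\bmod\mathcal W\quad(k\in\mathfrak s).$$
The $R_X$ exhaust each tangent space, and the stabilizer of $Hq$ is $\operatorname{Ad}(q)^{-1}\mathcal W$. The field $L_k$ generates left multiplication by $\exp tk$. It moves only $p$, and it commutes with every $R_X$ because $\exp tk$ preserves $\mathcal W$.

Let $\mathfrak v$ consist of the Laurent polynomials $v\in\mathbb F$ with $v(1/\lambda)=-v(\lambda)$. The derivations $v\lambda\partial_\lambda$ form a Lie algebra, and they preserve $\mathcal W$ since they preserve $\mathcal W^\sigma$ and $v(1)=0$. Adjoining them to both $\mathcal L$ and $\mathcal W$ leaves $\mathcal L/\mathcal W$ unchanged. So the same formula defines $R_{v\lambda\partial_\lambda}$. Put
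$$V_v=R_{v\lambda\partial_\lambda}+R_{v\lambda x}.$$

### The theorems

**Theorem 1 (existence without (P)).**

(a) *Put $\xi=-\mu_1$ and $D_a=\partial_a+R_{\lambda a}$. This identifies the space of variables $(x,p,\mu)$ with the infinite prolongation of (S), on which $x,p,\xi,\xi',\dots$ are free coordinates.*

(b) *The map $(z,k)\mapsto R_z-L_k$, for $z\in\mathfrak c_+\oplus\mathfrak m$ and $k\in\mathfrak s$, embeds $\mathfrak c_+\oplus\mathfrak m\oplus\mathfrak s$ in the Lie algebra of local symmetries. In particular, $\mathfrak c_+$ gives an infinite commuting hierarchy.*

(c) *In the $U/K$ case with $K$ compact, every $\sigma$ admits a splitting $\mathcal L=\mathcal L_+\oplus\mathcal L_{\le0}$ into subalgebras with $\mathcal L_+\subset\mathcal W^\sigma$.*

For example, take $SL(r,\mathbb R)/SO(r)$ and $\sigma=\operatorname{Ad}\operatorname{diag}(I_l,-I_{r-l})$ with $2\le l<r$. Hypothesis (P) would make $\operatorname{Lie}S_1$ commute with $\mathfrak k^-$ and $\operatorname{Lie}S_2$ commute with $\mathfrak p^+$. Since $\mathfrak k^+\ne0$ acts faithfully on both spaces, (P) fails.

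**Theorem 2 (completeness).** *Assume $\dim\mathfrak a\ge2$ and $\mathfrak p^\pm\ne0$.*

(a) *The Lie algebra of all local symmetries of (S) is $\mathfrak c_+\oplus\mathfrak m\oplus\mathfrak s$.*

(b) *Allow also the nonlocal variables $\zeta_k$. The vector fields with coefficients in $\mathcal R$ that kill $x$ and commute with all $D_a$ are exactly*
$$R_z+V_v+L_k\qquad(z\in\mathfrak z,\ v\in\mathfrak v,\ k\in\mathfrak s).$$

Neither hypothesis can be dropped. In rank one, (S) leaves $\xi$ arbitrary. If $\mathfrak p^+$ or $\mathfrak p^-$ vanishes, (S) is untwisted and has a scaling symmetry.

Put $E(c,a)=-\frac12B([c,\xi],[a,\xi])-B(c,sa)$ and $\tau_a=E(x,a)$.

**Theorem 3 (conservation laws).** *Assume that $\dim\mathfrak a\ge2$, $[\mathcal W,\mathcal W]=\mathcal W$, and $\Omega$ is simply connected. The closed local 1-forms are exactly*
$$d\,\ell(\zeta)+\kappa\tau+dy,$$
*where $\ell:\mathfrak z_{<0}\to\mathbb R$ is a continuous Lie algebra character, $\kappa\in\mathbb R$, and $y$ is local. Both $\ell$ and $\kappa$ are unique.*

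**Theorem 4 (global solvability).** *Let $K$ be compact. For every $p_0\in\mathcal S$ and every smooth $\xi_0:\mathbb R\to\mathfrak q$, the system (S) has a unique smooth solution on $\mathfrak a$ with $p(0)=p_0$ and $\xi(ra_0)=\xi_0(r)$.*

## 3. Proof of Theorem 1

**Lemma 1.** *$[R_X,R_Y]=R_{[X,Y]}$, including for the adjoined derivations.*

*Proof.* Choose a linear complement of $\mathcal W$ lying between $\mathcal L_{<0}$ and $\mathcal L_{\le0}$. Write $Q=Q_++Q_-$ with $Q_+\in\mathcal W$ and $Q_-$ in this complement. Put $Q=\operatorname{Ad}(q)X$ and $P=\operatorname{Ad}(q)Y$. The fields lift to $\dot qq^{-1}=Q_-$ and $\dot qq^{-1}=P_-$. The bracket of the lifts is
$$[Q_-,P]_--[P_-,Q]_--[Q_-,P_-]\equiv[Q,P]-[Q_+,P_+]\equiv[Q,P]\pmod{\mathcal W}.$$
The same calculation applies to the enlarged algebras. ∎

**Part (a).** The $D_a$ commute by Lemma 1. Along $R_X$ we have
$$g^{-1}\dot g+\dot MM^{-1}\equiv\operatorname{Ad}(M)X\pmod{\operatorname{Ad}(g)^{-1}\mathcal W}.$$
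For $X=\lambda a$, the right side is $\lambda a+[a,\xi]+O(\lambda^{-1})$. By (2), $\lambda a+\lambda^{-1}sa\in\operatorname{Ad}(g)^{-1}\mathcal W$. Hence
$$D_ap=p\cdot[a,\xi],\qquad (D_aM)M^{-1}=\operatorname{Ad}(M)(\lambda a)-\theta_a .$$
The operators $D_a+\theta_a=M(D_a+\lambda a)M^{-1}$ therefore commute. The constant term of their commutator is the second equation of (S).

With $h_a=(D_ae^\zeta)e^{-\zeta}\in\mathfrak z_{<0}$, the equation for $M$ becomes
$$(D_ae^\mu)e^{-\mu}+e^{\operatorname{ad}\mu}h_a=e^{\operatorname{ad}\mu}(\lambda a)-\theta_a. \tag{3}$$
Take the coefficient of $\lambda^{-k}$ and project to $\mathcal L^\perp$ and $\mathfrak z$. By induction, $D_a\mu_k-[\mu_{k+1},a]$ and the $\lambda^{-k}$ coefficient of $h_a$ are polynomials in $s,\mu_1,\dots,\mu_k$. Consequently
$$D_{a_0}^k\xi=\pm(\operatorname{ad}a_0)^k\mu_{k+1}+\text{a polynomial in }s,\mu_1,\dots,\mu_k .$$
Since $a_0$ is regular, $(p,\mu)\mapsto(p,\xi,\xi',\dots)$ is an invertible triangular change of variables.

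Thus every value of $(p,\xi,\xi',\dots)$ belongs to a formal solution of (S). That solution is unique, because (S) expresses all derivatives in these variables. This proves (a).

Pairing the $\lambda^{-1}$ coefficient of (3) with $c\in\mathfrak a$ also gives
$$D_aB(c,\zeta_1)=E(c,a). \tag{4}$$

**Rules for the fields $R_f$.** Extend $X\mapsto R_X$ linearly to $\mathcal L$-valued functions $f$ with coefficients in $\mathcal R$ and degree bounded above. Put $T_a=\operatorname{ad}(\lambda a)$. Lemma 1 gives
$$[D_a,R_f]=R_{D_af+T_af},\qquad [R_f,R_X]=R_{[f,X]-R_Xf}. \tag{5}$$
For $X\in\mathcal L_{<0}$, we have $R_Xp=0$ and $R_XM=MX$. This has three consequences.

- The fields killing $\mathcal R_m$ are the $R_f$ with $f$ valued in $\mathcal L_{<-m}$, and such an $f$ is unique.
- The fields killing all local functions are the $R_f$ with $f$ valued in $\mathfrak z_{<0}$.
- A function is local exactly when all $R_X$ with $X\in\mathfrak z_{<0}$ kill it.

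**Lemma 2.** *Let $Y\in\mathcal L$ and $k\in\mathfrak s$. If $R_Y+L_k$ kills all local functions, then $Y\in\mathfrak z_{<0}$ and $k=0$. In particular, $Y\mapsto R_Y$ is injective.*

*Proof.* Write $R_Y+L_k=R_f$ with $f$ valued in $\mathfrak z_{<0}$. Bracket with $R_X$ for $X$ of sufficiently negative degree. By (5), $[Y-f,X]=-R_Xf\in\mathfrak z$ at each point. By $\mathbb F$-linearity, $[Y-f,\mathcal L]\subset\mathfrak z$.

Taking $X=\lambda a_0$ gives $Y-f\in\mathfrak z$. Then $[Y-f,\mathcal L^\perp]\subset\mathfrak z\cap\mathcal L^\perp=0$.

The $\mathbb F$-algebra $\mathcal L$ is absolutely simple, since extension of scalars turns it into $\mathfrak u_{\mathbb C}((\lambda^{-1}))$. The nonzero ideal $\mathcal L^\perp+[\mathcal L^\perp,\mathcal L^\perp]$ is therefore all of $\mathcal L$. So $Y-f$ is central, giving $Y=f\in\mathfrak z_{<0}$ and then $k=0$. ∎

**Part (b).** Elements $z\in\mathfrak c_+\oplus\mathfrak m$ normalize $\mathfrak z_{<0}$, so $R_z$ preserves local functions. So does $L_k$. Both commute with all $D_a$. Lemma 1 and $[L_k,L_{k'}]=-L_{[k,k']}$ give the brackets, and Lemma 2 gives injectivity.

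With Terng's data, $\mathcal X=K_1'\ltimes N$ is her negative group in formal form, and $R_J$ is her flow $\dot qq^{-1}=\pi_-(qJq^{-1})$. Her generator $a\lambda^j+\sigma(a)\lambda^{-j}$ differs from $a\lambda^j$ by an element of $\mathfrak z_{<0}$. The two give the same local flow.

**Part (c).** The space $U/K$ is Riemannian. For noncompact type, put $\lambda_0=1$ and $\mathfrak g'=\mathfrak k^+\oplus\mathfrak p^+$. For compact type, put $\lambda_0=i$ and $\mathfrak g'=\mathfrak k^+\oplus i\mathfrak p^-$.

In either case, evaluation at $\lambda_0$ is a homomorphism $\mathcal W^\sigma\to\mathfrak g'$, and the displayed sum is a Cartan decomposition of a reductive algebra. The Iwasawa decomposition gives a solvable subalgebra $\mathfrak b$ with $\mathfrak g'=\mathfrak k^+\oplus\mathfrak b$. Set
$$\mathcal L_+=\{X\in\mathcal W^\sigma:X(\lambda_0)\in\mathfrak b\}.$$
Then $\mathcal W^\sigma=\mathcal L_+\oplus\mathfrak k^+$. Since $\mathcal W^\sigma\cap\mathcal L_{\le0}=\mathfrak k^+$, we obtain $\mathcal L=\mathcal L_+\oplus\mathcal L_{\le0}$. ∎

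## 4. Three rigidity lemmas

In Sections 4–6, assume $\dim\mathfrak a\ge2$. We complexify when using roots.

Let $\Sigma$ be the set of functionals $\alpha/\alpha(a_0)$, where $\alpha$ runs over the nonzero weights of $\mathfrak a$ on $\mathfrak u_{\mathbb C}$. Distinct elements of $\Sigma$ are not proportional. Grouping proportional weights gives
$$\mathcal L_{\mathbb C}=\mathcal L^0\oplus\bigoplus_{\beta\in\Sigma}\mathcal L^\beta,\qquad\mathcal L^0=\mathfrak z_{\mathbb C}.$$
On $\mathcal L^\beta$ we have $T_a=\beta(a)T$, where $T=T_{a_0}$. For $\beta\in\Sigma$, the operator $T$ is invertible there, and $T^{-1}$ lowers degree by one.

**Lemma 3.** *Let $\beta\in\Sigma$ and $y\in\mathcal R_{\mathbb C}$. If $D_by=0$ for all $b\in\ker\beta\subset\mathfrak a_{\mathbb C}$, then $y$ depends only on $x$.*

*Proof.* For $\gamma\in\Sigma\setminus\{\beta\}$, choose $b\in\ker\beta$ with $\gamma(b)=1$. For $X\in\mathcal L^\gamma$,
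$$R_{TX}y=[D_b,R_X]y=D_bR_Xy.$$
Thus $R_Xy=D_b^kR_{T^{-k}X}y$, which vanishes for large $k$.

The sum of these $\mathcal L^\gamma$ is nonzero because $\dim\mathfrak a\ge2$. It is normalized by $\mathcal L^0+\mathcal L^\beta$. The subalgebra it generates is therefore a nonzero $\mathbb F_{\mathbb C}$-ideal, hence all of $\mathcal L_{\mathbb C}$. So every $R_X$ kills $y$, and these fields span the tangent spaces of $\mathcal X$. ∎

**Lemma 4.** *Every continuous $\mathbb R$-linear derivation $\delta$ of $\mathcal L$ is uniquely $\operatorname{ad}z+v\lambda\partial_\lambda$, with $z\in\mathcal L$ and $v\in\mathbb F$.*

*Proof.* This is the standard centroid argument. Write $\mathbb F=\mathbb R((t))$. The operator $[\delta,t]$ commutes with every $\operatorname{ad}X$. Since $\mathcal L$ is perfect, it is $\mathbb F$-linear, and by absolute simplicity it is a scalar in $\mathbb F$. There is thus a unique $v$ for which $\delta-v\lambda\partial_\lambda$ commutes with $t$. By continuity this difference is an $\mathbb F$-linear derivation, hence equals $\operatorname{ad}z$ for a unique $z$. ∎

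The proof recovers $z$ and $v$ by fixed $\mathbb F$-linear operations from finitely many values of $\delta$. So if each $\delta_xX$ is coefficientwise smooth in $x$, with degree bounded independently of $x$, the same holds for $z(x)$ and $v(x)$.

**Lemma 5.** *Assume $\mathfrak p^\pm\ne0$. If $\operatorname{ad}z+v\lambda\partial_\lambda$ preserves $\mathcal W$, then $v\in\mathfrak v$ and $z\in\mathcal W^\sigma$.*

*Proof.* Put $w_i=v_i+v_{-i}$ and $m_i=z_i-\sigma z_{-i}$. We must show that all of these vanish. The image of the element (2) lies in $\mathcal W^\sigma$. Comparing coefficients gives
$$(jw_{i-2j}+\operatorname{ad}m_{i-2j})Y=(jw_i-\operatorname{ad}m_i)\sigma Y \tag{6}$$
for all $i$, all odd $j$, and all $Y\in\mathfrak p$.

Take $Y\in\mathfrak p^\pm$ with $B(Y,Y)\ne0$ and pair (6) with $Y$. We get $w_{i-2j}=\pm w_i$ for both signs, so all $w_i$ vanish.

Now use $j=\pm1$. Since $\mathfrak p$ generates $\mathfrak u$, we get $m_{i+2}=m_{i-2}$. Also $P^\pm=m_{i-2}\pm m_i$ commutes with $\mathfrak p^\pm$. Periodicity and $\sigma m_i=-m_{-i}$ show that $P^\pm\in\mathfrak k^-$ for even $i$, and $P^\pm\in\mathfrak p^\mp$ for odd $i$.

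Recall that a nonzero $(-1)$-eigenspace of an involution generates the simple algebra $\mathfrak u$.

In the $U/K$ case, order $\mathfrak k^-,\mathfrak p^+,\mathfrak p^-$ as $E_1,E_2,E_3$, with $P=P^\pm\in E_1$ and $E_2=\mathfrak p^\pm$. Then $[P,E_3]\subset E_2$ is orthogonal to $E_2$, because $[P,E_2]=0$. Hence $[P,E_3]=0$. The space $E_2+E_3$ is the nonzero $(-1)$-eigenspace of one of $\sigma_1,\sigma,\sigma_1\sigma$. So $P$ is central and vanishes.

In the $U$ case, $P^-$ commutes with $\mathfrak u^-$ and so vanishes. The element $P^+\in\mathfrak u^-$ commutes with $\mathfrak u^+$, hence with $\mathfrak u^-$ by the same orthogonality argument. So it also vanishes.

In both cases $m_i=0$. ∎

## 5. Proof of Theorem 2

Consider a vector field $Z$ with coefficients in $\mathcal R$ such that
$$Zx=0,\qquad[D_a,Z]=R_{\psi_a},\qquad\psi_a\text{ valued in }\mathfrak z_{<0}. \tag{7}$$
Any local symmetry, extended by $Z\zeta=0$, satisfies (7), because $[D_a,Z]$ then kills local functions. The Jacobi identity shows that $\psi$ is closed.

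For each $m$, the field $Z$ maps $\mathcal R_m$ into some $\mathcal R_{m'}$. Hence, for $X$ of sufficiently negative degree,
$$[Z,R_X]=R_{\Phi(X)}$$
with $\Phi(X)$ valued in $\mathcal L_{\le-2}$. Moreover, $\deg\Phi(X)\to-\infty$ as $\deg X\to-\infty$. Bracketing with $D_a$ and using (5) gives
$$D_a\Phi(X)+T_a\Phi(X)=\Phi(T_aX)+[\psi_a,X]-R_X\psi_a. \tag{8}$$
Write $\Phi^\gamma$ for the component in $\mathcal L^\gamma$.

**Step 1: every local symmetry has an extension with $\psi=0$.** Let $\beta\in\Sigma$, and let $X\in\mathcal L^\beta$ have sufficiently negative degree. The $\beta$-component of (8) is
$$D_a\Phi^\beta(X)=\beta(a)C+[\psi_a,X],\qquad C=\Phi^\beta(TX)-T\Phi^\beta(X).$$
For $b\in\ker\beta$, this gives $D_bC=[\psi_b,TX]-T[\psi_b,X]=0$. By Lemma 3, $C$ depends only on $x$.

Thus $d\Phi^\beta(X)-[\psi,X]$ is a closed form on $O$, and is exact. So every coefficient of $[\psi,X]$ has a primitive in $\mathcal R_{\mathbb C}$.

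No nonzero element of $\mathfrak z$ commutes with all homogeneous $X$ of this kind, since $\mathcal L^\perp$ generates $\mathcal L$. Each coefficient of $\psi$ is therefore a finite linear combination of coefficients of the forms $[\psi,X]$. Taking real parts, we get $\psi=d\chi$ with $\chi$ valued in $\mathfrak z_{<0}$.

By (5), $Z-R_\chi$ commutes with all $D_a$. It agrees with $Z$ on local functions.

**Step 2: if $\psi=0$, then $Z$ induces a derivation of $\mathcal L$.** Take $X$ as above and $\gamma\in\Sigma\cup\{0\}$ with $\gamma\ne\beta$. Choose $a$ with $\beta(a)=1$ and $\gamma(a)=0$. Equation (8) gives
$$\Phi^\gamma(X)=D_a^k\Phi^\gamma(T^{-k}X)\quad\text{for all }k.$$
The degree of the right side tends to $-\infty$, so $\Phi^\gamma(X)=0$. Also $D_b\Phi^\beta(X)=0$ for $b\in\ker\beta$. By Lemma 3, $\Phi(X)$ depends only on $x$.

Consider the set of $X\in\mathcal L_{\mathbb C}$ for which $[Z,R_X]=R_f$, with $f$ a smooth function of $x$ alone and of bounded degree. This set is a subalgebra. Bracketing with $D_{a_0}$ shows that it is $T$-stable. It therefore contains every $\mathcal L^\beta$ with $\beta\in\Sigma$, and so equals $\mathcal L_{\mathbb C}$.

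By injectivity of $R$, we obtain $[Z,R_X]=R_{\delta_xX}$ for real derivations $\delta_x$. They are continuous because they agree with $\Phi$ in sufficiently negative degrees. Lemma 4 gives
$$\delta_x=\operatorname{ad}z(x)+v(x)\lambda\partial_\lambda .$$

**Step 3: identification of $Z$.** Fix $x$ and a point $Hq$. Choose $Y\in\mathcal L$ with $Z=R_Y$ at this point. The bracket of two fields vanishing at a point also vanishes there. Hence $\delta_x-\operatorname{ad}Y$ preserves the stabilizer $\operatorname{Ad}(q)^{-1}\mathcal W$.

Conjugation by the $\mathbb F$-linear map $\operatorname{Ad}(q)$ does not change $v$. Lemma 5 therefore gives $v(x)\in\mathfrak v$. We may thus define
$$Z'=Z-R_{z(x)}-R_{v(x)\lambda\partial_\lambda},$$
which commutes with every $R_X$.

Apply the same argument to $Z'$. If $Z'=R_Y$ at $Hq$, Lemma 5 gives $\operatorname{Ad}(q)Y\in\mathcal W\oplus\mathfrak s$. Hence $Z'=L_k$ for a unique smooth $\mathfrak s$-valued function $k$. From $[R_X,Z']=0$ we get $R_Xk=0$, so $k=k(x)$.

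The condition $[D_a,Z]=0$ now becomes, by uniqueness in Lemma 4,
$$\partial_av=0,\qquad\partial_az+T_az=v\lambda a,\qquad\partial_ak=0 .$$
The $\mathcal L^\perp$-component satisfies $\partial_{a_0}z^\perp=-Tz^\perp$. Its degree is bounded, while $T$ is injective on $\mathcal L^\perp$ and raises degree. Hence $z^\perp=0$.

It follows that $z=z_*+v\lambda x$ for a constant $z_*\in\mathfrak z$, and
$$Z=R_{z_*}+V_v+L_k.$$
Conversely, the same equations show that each such field commutes with all $D_a$. This proves (b).

**Step 4: locality.** Suppose that $Z$ extends a local symmetry. For $X\in\mathfrak z_{<0}$, the field $[Z,R_X]$ kills local functions. Lemma 2 gives
$$\delta_xX=[z_*,X]+v\lambda\partial_\lambda X\in\mathfrak z_{<0}.$$
Taking $X=\lambda^{-1}a$ shows that $v$ has no positive powers. Since $v(1/\lambda)=-v(\lambda)$, we get $v=0$.

Taking $X\in\mathfrak m\lambda^{-2}$ shows that the positive even coefficients of $z_*$ are central in $\mathfrak m$. Hence $z_*\in\mathfrak c_+\oplus\mathfrak m\oplus\mathfrak z_{<0}$. The last summand acts trivially on local functions. With Theorem 1(b), this proves (a). ∎

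## 6. Proof of Theorem 3

The form $d\ell(\zeta)=\ell(h)$ is local by (3). By (4) and the symmetry of $E$, the form $\psi^0_a=B(a,\zeta_1)$ is closed. Therefore the local form
$$\tau=dB(x,\zeta_1)-\psi^0 \tag{9}$$
is closed as well.

Conversely, let $\psi$ be any closed 1-form with coefficients in $\mathcal R$. Let $d_{\mathcal L}$ be the Lie algebra cochain differential for the $\mathcal L$-module $\mathcal R$. Thus
$$d_{\mathcal L}y(X)=R_Xy,\qquad d_{\mathcal L}\chi(X,Y)=R_X\chi(Y)-R_Y\chi(X)-\chi([X,Y]).$$
On cochains, put
$$(\nabla_ac)(X_1,\dots)=D_ac(X_1,\dots)-\sum_ic(\dots,T_aX_i,\dots).$$
These operators commute with each other and with $d_{\mathcal L}$. Call a 1-cochain *finite* if it vanishes in all sufficiently negative degrees.

**Step 1: there is a finite $\chi$ with $\nabla_a\chi=d_{\mathcal L}\psi_a$.** On finite linear maps $\mathcal L^\perp\to\mathcal R$, the operator $\nabla_{a_0}$ is invertible:
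$$(\nabla_{a_0}^{-1}\phi)(X)=-\sum_{k\ge0}D_{a_0}^k\phi(T^{-k-1}X).$$
Define $\chi=\nabla_{a_0}^{-1}d_{\mathcal L}\psi_{a_0}$ on $\mathcal L^\perp$. Closedness of $\psi$ and injectivity of $\nabla_{a_0}$ give the required equation there for every $a$.

Temporarily extend $\chi$ by zero on $\mathfrak z$, and put $c=d_{\mathcal L}\chi$. For $X,Y\in\mathcal L^\beta$ with $\beta\in\Sigma$, we obtain
$$D_ac(X,Y)=\beta(a)C+R_{[X,Y]_{\mathfrak z}}\psi_a,\qquad C=c(TX,Y)+c(X,TY).$$
Since $(T[X,Y])_{\mathfrak z}=0$, we have $D_bC=0$ for $b\in\ker\beta$. So $C$ depends only on $x$. As in Step 1 of Section 5, the closed form $R_{[X,Y]_{\mathfrak z}}\psi$ is exact.

The elements $[X,Y]_{\mathfrak z}$ span $\mathfrak z_{\mathbb C}$. For $X\in\mathfrak z$, we may therefore redefine $\chi(X)$ as the primitive of $R_X\psi$ vanishing at a fixed base point. Primitives are unique up to constants by Lemma 3. This gives the required $\chi$, unique up to a constant functional on $\mathfrak z$.

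**Step 2: $c=d_{\mathcal L}\chi$ is a scalar cocycle.** Now $\nabla_ac=0$. Let $X\in\mathcal L^\beta$ and $Y\in\mathcal L^\gamma$, with $\beta\ne0$ and $\gamma\ne\beta$. Choosing $a$ with $\beta(a)=1$ and $\gamma(a)=0$ gives
$$c(X,Y)=D_a^kc(T^{-k}X,Y)=0$$
for large $k$. If $X$ and $Y$ lie in the same summand, Lemma 3 shows that $c(X,Y)$ depends only on $x$.

Let $\langle X,Y\rangle$ be the constant term of $B(X,Y)$. Finiteness of $\chi$ implies that $c(X,\mathcal L_{\le m})=0$ for $X$ of sufficiently negative degree, depending on $m$. Hence $c(X,Y)=\langle\delta_xX,Y\rangle$ for a continuous skew map $\delta_x$. The cocycle identity makes $\delta_x$ a derivation.

By Lemma 4 and skewness, $\delta_x=\operatorname{ad}z(x)+\kappa(x)\lambda\partial_\lambda$ with $\kappa(x)$ real. The equation $\nabla_ac=0$ says that $\partial_a\delta_x=[\delta_x,T_a]$. Equivalently,
$$\partial_a\kappa=0,\qquad\partial_az=[z,\lambda a]+\kappa\lambda a. \tag{10}$$
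Since $c(\lambda a,\lambda^{-1}b)=\kappa B(a,b)$, the number $\kappa=\kappa(\psi)$ does not depend on the choice of $\chi$. It is linear in $\psi$. It vanishes for $\psi=dy$, where we may take $\chi=d_{\mathcal L}y$.

For $\psi^0$, we have $\chi(\lambda a)=B(a,\zeta_1)$ and $\chi(\lambda^{-1}b)=B(x,b)$, up to constants. Hence $\kappa(\psi^0)=-1$, and $\kappa(\tau)=1$ by (9).

**Step 3: if $\kappa(\psi)=0$, then $\psi$ is exact in $\mathcal R$.** Put $\chi'=\chi+\langle z,\cdot\rangle$. Then $d_{\mathcal L}\chi'=0$, and (10) gives $\nabla_a\chi'=d_{\mathcal L}\psi_a$.

At each point, the cocycle identity shows that $\chi'$ kills brackets of elements of the stabilizer. Since $\mathcal W$ is perfect, $\chi'$ kills the whole stabilizer. It therefore defines a closed 1-form along $\mathcal X$, depending smoothly on $x$.

By finiteness, this form involves only finitely many variables. Its domain is $\Omega$ times a vector space, so it has a primitive $y\in\mathcal R$. Every $R_X$ kills $\psi-dy$. This difference is thus a closed form on $O$, and is exact.

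**Conclusion.** If $\psi$ is local, Step 3 gives $\psi-\kappa(\psi)\tau=dy$ with $y\in\mathcal R$. For $X\in\mathfrak z_{<0}$ we have $d(R_Xy)=0$, so $R_Xy=\ell(X)$ is constant. By Lemma 1, $\ell$ is a character, and it is continuous because $y$ involves finitely many variables. Since $R_X\ell(\zeta)=\ell(X)$, the function $y-\ell(\zeta)$ is local.

For uniqueness, suppose that $d\ell(\zeta)+\kappa\tau$ has a local primitive. Step 2 gives $\kappa=0$. Lemma 3 then makes $\ell(\zeta)$ local, so $\ell=0$. ∎

## 7. Proof of Theorem 4

As $K$ is compact, $-B$ is positive definite on $\mathfrak k$ and every $\beta\in\Sigma$ is real. Put $\omega_a=[a,\xi]$ and $u=\omega_{a_0}$. Grouping weights gives an orthogonal decomposition $u=\sum u_\beta$, with $\omega_a=\sum\beta(a)u_\beta$.

**Evolution in a plane.** Fix $b\in\mathfrak a$ and use coordinates $ra_0+tb$. Theorem 1(a) gives the evolution equations
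$$\partial_tu=\partial_r\omega_b+[u,\omega_b]+[a_0,sb]-[b,sa_0],\qquad\partial_tp=p\cdot\omega_b. \tag{11}$$
Determine $p$ at $t=0$ from $p_0$ and the constraint $\partial_rp=p\cdot u$.

System (11) is semilinear and diagonal hyperbolic, with constant speeds. We use the standard local theory for such systems [R]. On a triangle $|r|+\rho|t|\le L$, with $\rho>\max|\beta(b)|$, a smooth solution exists for small time, is unique, and depends smoothly on parameters. It continues as long as it stays bounded. Since $\mathcal S$ is compact, we need only bound $u$.

The constraint persists. Lift $p$ to $g$ with $\partial_tg=g\omega_b$, and put $Y=\operatorname{Ad}(g)a_0$ and $Y'=\operatorname{Ad}(g)b$. Equation (11) gives
$$\partial_t\big(\operatorname{Ad}(g)u-(\partial_rg)g^{-1}\big)=[\lambda Y+\lambda^{-1}\sigma Y,\ \lambda Y'+\lambda^{-1}\sigma Y'].$$
The right side lies in $\mathcal W\cap\mathfrak k=\mathfrak h$. The constraint says precisely that the expression being differentiated lies in $\mathfrak h$.

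**The bound.** Consider $t\ge0$; for negative times replace $b$ by $-b$. By (4), the form $E(c,a_0)\,dr+E(c,b)\,dt$ is closed. Let $y_c$ be its primitive vanishing at the origin. It is linear in $c$ and bounded on the initial segment. For directions $a$ in the plane,
$$\partial_ay_c=\tfrac12\sum_\beta\beta(c)\beta(a)|u_\beta|^2+O(1). \tag{12}$$

If $\beta(c)>0$ for all $\beta$, then
$$\partial_{b+\rho a_0}y_c\ge-C,\qquad\partial_{b-\rho a_0}y_c\le C.$$
Each point of the triangle is reached from the initial segment along both directions. So $y_c$ is bounded above and below, independently of the existence time. Such $c$ form a neighborhood of $a_0$ and span $\mathfrak a$. Hence every $y_c$ is bounded.

Fix $\beta$ and put $c=b-\beta(b)a_0$. Equation (11) gives
$$\partial_cu_\beta=[u,\omega_c]_\beta+O(1).$$
If $\gamma(c)=0$, then $[u_\gamma,\omega_c]=[c,[u_\gamma,\xi]]$ has no $\beta$-component, because $\beta(c)=0$. If $\gamma(c)\ne0$, then $|u_\gamma|\le C|\omega_c|$. Therefore
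$$|\partial_cu_\beta|\le C(1+|\omega_c|^2).$$
By (12), $|\omega_c|^2=2\partial_cy_c+O(1)$. Integrating from the initial segment in direction $c$ bounds $u_\beta$. Since $L$ is arbitrary, the planar solution is global.

**All directions.** Complete $a_0$ to a basis $a_0,b_1,\dots,b_{n-1}$ of $\mathfrak a$. Solve the $b_j$-equations successively, treating earlier times as parameters.

For $i<j$, both $\partial_{b_i}(p,\xi)$ and the differential expression $D_{b_i}(p,\xi)$ solve the linearization of the $b_j$-equation. For the latter, this follows from $[D_{b_i},D_{b_j}]=0$. They agree initially, so they agree everywhere by linear hyperbolic uniqueness. Hence (S) holds on $\mathfrak a$. Uniqueness follows from planar uniqueness. ∎

## 8. Proof of the Corollary

Take $U=O(n,n)$, whose complexified Lie algebra is simple for $n\ge3$. Take $K=O(n)\times O(n)$, $\sigma=\operatorname{Ad}\operatorname{diag}(I_{n+1},-I_{n-1})$, $H=O(n)\times1$ and $\mathfrak s=\mathfrak{so}(n-1)$. Put
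$$g=\begin{pmatrix}I&0\\0&A\end{pmatrix},\qquad \sum_ia_i\,dx_i=\frac12\begin{pmatrix}0&\eta\\\eta&0\end{pmatrix},\qquad \xi=2\begin{pmatrix}0&F^t\\F&0\end{pmatrix}.$$
Then $\sum_i[a_i,\xi]\,dx_i=\operatorname{diag}(w,\ \eta F^t-F\eta)$.

The first equation of (S) and the upper block of the second are the GSGE. The lower block says that $A^{-1}dA$ is flat, which is automatic. This is Terng's identification.

Here $\mathfrak m=0$ and $\mathfrak p^\pm\ne0$. The element $\sum c_ia_i$ is regular exactly when the $c_i^2$ are distinct. Theorems 2 and 4 give parts 1 and 3.

For part 2, put $\Lambda=\mathbb R[\lambda^2+\lambda^{-2}]$ and $\nu_\pm=\lambda\pm\lambda^{-1}$. Then
$$\mathcal W=\Lambda\mathfrak h\oplus\Lambda\nu_+\mathfrak p^+\oplus\Lambda\nu_-\mathfrak p^-\oplus\Lambda\nu_+\nu_-\mathfrak k^-\oplus\Lambda\nu_-^2\mathfrak s .$$
The relations
$$[\mathfrak h,\mathfrak h]=\mathfrak h,\qquad[\mathfrak h,\mathfrak p^\pm]=\mathfrak p^\pm,\qquad[\mathfrak p^+,\mathfrak p^-]=\mathfrak k^-,\qquad[\mathfrak p^-,\mathfrak p^-]=\mathfrak h\oplus\mathfrak s$$
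show that $\mathcal W$ is perfect. Since $\mathfrak z$ is abelian, Theorem 3 gives the basis consisting of $\tau$ and the forms $dB(a_i,\zeta_j)$, with $1\le i\le n$ and $j>0$ odd. ∎
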